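\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\LL}{\mathcal L}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{cor*}{Corollary}

\title[Rational points are locally integral up to R-equivalence]
{Rational points of rationally connected schemes are locally integral up to R-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be an excellent henselian regular local ring with fraction field $K$ and
residue field $k$. Let $X$ be a smooth projective $R$-scheme with separably
rationally connected closed fibre. Suppose that $X$ is constant over a coefficient
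ring, or that $R$ is two-dimensional, possibly ramified. We show that every
$K$-point of $X$ is R-equivalent to a section, and that $X(K)$ and $X(k)$ have the
same set of R-equivalence classes. This extends Koll\'ar's specialization theorem
beyond dimension one.
\end{abstract}

\maketitle

\section{Introduction}

Our main result is the theorem below. For a proper scheme $X$ over a field $F$, the
symbol $\sim$ denotes R-equivalence on $X(F)$. It is generated by the relations
$u(0)\sim u(\infty)$ for the $F$-morphisms $u\colon\PP^1_F\to X$.

\begin{thm}\label{thm:main}
Let $R$ be an excellent henselian regular local ring, $K$ be its fraction field and
$k$ be its residue field. Let $X$ be a smooth projective $R$-scheme whose closed fibre
is separably rationally connected. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\widehat R\cong O[[x_1,\dots,x_n]]$, where $O$ is a field or a complete
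discrete valuation ring, and $X_{\widehat R}$ is obtained by base change from $O$;
\item[(b)] $\dim R=2$.
\end{enumerate}
Then every point of $X(K)$ is R-equivalent to a point of $X(R)$. Two points of $X(R)$
are R-equivalent over $K$ if and only if their reductions are R-equivalent over $k$.
Thus reduction induces a bijection
$$
X(K)/{\sim}\ \cong\ X(k)/{\sim}.
$$
\end{thm}

There is no restriction on $k$. In case (b) the ring may be ramified and the family
may vary.

\begin{cor*}
Let $X$ be a smooth projective separably rationally connected variety over a field $k$.
\begin{enumerate}
\item For every $n$ the map $X(k)/{\sim}\to X\bigl(k((x_1,\dots,x_n))\bigr)/{\sim}$ is
bijective.
\item Let $k$ be perfect, $V$ be a smooth $k$-variety, and
$\varphi\colon V\dashrightarrow X$ be a rational map. Then every point of $V$ has a
connected Nisnevich neighbourhood $V'$ such that $\varphi$ is R-equivalent over
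$k(V')$ to a morphism $V'\to X$.
\end{enumerate}
\end{cor*}

Here $k((x_1,\dots,x_n))$ is the fraction field of $k[[x_1,\dots,x_n]]$, not the field
of iterated Laurent series. In particular, a smooth projective rationally connected
complex variety has exactly one R-equivalence class over
$\mathbb C((x_1,\dots,x_n))$, even if it is not stably rational.

Panin and Petrov \cite{PP} deduce $X(R)\ne\emptyset$ from $X(K)\ne\emptyset$ for most
exceptional projective homogeneous schemes, by proving purity for certain set-valued
functors. See \cite{Tu} and \cite{Liu} for recent results on quadrics and torsors.
Theorem~\ref{thm:main} is a purity theorem for the much larger class of rationally
connected schemes: a $K$-point always extends in codimension one, and we show that its
class extends over $R$. Over a henselian ring the mere existence of a section is easy,
so the content is that one exists in \emph{every} class.

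The closest earlier result is the case $\dim R=1$, due to Koll\'ar
\cite[Theorem~2]{Ko04}. There $X(K)=X(R)$, so the first assertion of
Theorem~\ref{thm:main} is immediate. That assertion is the new one; the second is
within reach of Koll\'ar's method. Gille and Stavrova \cite{GS} study specialization
over bases of higher dimension for reductive groups.

Rational connectedness cannot be dropped. If $X$ is the blow-up of an abelian surface
at a point and $R$ is the completed local ring of that point, then the tautological
$K$-point is alone in its class and does not extend. We do not settle the case of
varying families in dimension at least three, nor the non-henselian case, nor purity
for torsors over ramified rings.

\section{Rigidity of R-equivalence classes}

Throughout this section $A$ is a complete noetherian local ring with maximal ideal
$\mm$ and residue field $k$, and $X\subset\PP^M_A$ is a smooth closed subscheme whose
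closed fibre is separably rationally connected of dimension $r$. Write $T$ for the
relative tangent bundle of $X$ and $\mathfrak a\subset A[Z_0,\dots,Z_M]$ for its
homogeneous ideal. A \emph{solution} over an $A$-algebra $S$ is a vector
$Y\in S^{M+1}$ at which all elements of $\mathfrak a$ vanish. Away from its zero locus
it defines a morphism $[Y]$ to $X$.

The next theorem is a non-abelian counterpart of the rigidity theorems of Suslin and
Gabber. It is essential that $[Y]$ may be undefined at the closed point.

\begin{thm}\label{thm:rigid}
Suppose that $A$ is a domain with fraction field $F$. Let $Y$ be a solution over
$A[[t]]$ that is non-zero modulo $\mm$, and let $b\in\mm$. If $Y(0)\ne0$ and
$Y(b)\ne0$, then $[Y(0)]\sim[Y(b)]$ in $X(F)$.
\end{thm}

We need two lemmas. The first is a form of jet approximation by rational curves,
compare \cite{HT}. For $N\ge1$ let $J_N$ be the jet scheme, so that
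$J_N(S)=X(S[t]/t^N)$. Let $H_N\subset\Hom_A(\PP^1,X)$ be the open subscheme of the maps
$h$ with $\HH^1(\PP^1,h^*T(-N))=0$.

\begin{lem}\label{lem:jets}
The restriction morphism $H_N\to J_N$ is smooth, and its image contains the closed fibre
of $J_N$.
\end{lem}
\begin{proof}
The obstruction to lifting $h$ with a prescribed restriction to $\{t^N=0\}$ lies in
$\HH^1(\PP^1,h^*T(-N))$, see \cite[II.1.7, II.3.5]{Ko96}. This gives smoothness.

Let $j$ be a jet over $\bar k$ with base point $x$. By \cite[IV.3.9]{Ko96} there is a
map $h\colon\PP^1_{\bar k}\to X$ with $h(0)=x$ and $h^*T$ ample. The map
$t\mapsto h(t^N)$ belongs to $H_N$, and its jet is the constant jet at $x$. The jets
$j(\lambda t)$ form a family over the affine line, equal to this constant jet at
$\lambda=0$. The image of $H_N$ is open, so it contains $j(\lambda t)$ for some
$\lambda\ne0$. Being stable under rescaling of $t$, it contains $j$.
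\end{proof}

The second lemma is a version of formal patching. Let $C$ be a projective $A$-scheme.
Let $D\subset C$ be an effective Cartier divisor, finite over $A$, such that
$U=C\setminus D$ is affine. Let $S$ be the product of the completed local rings of $C$
at the closed points of $D$, let $\delta\in S$ be an equation of $D$, and put
$Q=S[1/\delta]$. Since $A$ is complete, $\Spec S/\delta=D$. Fix an ideal $I\subset\mm$,
and denote by $C_n,U_n,S_n,Q_n$ the reductions modulo $I^{n+1}$.

\begin{lem}\label{lem:glue}
Let $\Theta$ be a solution over $S[[w_1,\dots,w_l]]$ whose entries generate an ideal
containing a power of $\delta$. Let $\psi_0\colon U_0\to X$ be an $A$-morphism equal to
$[\Theta(0)]$ over $Q_0$. Put $\VV=\psi_0^*T$, and let $\theta_j\in\VV(Q_0)$ be the
tangent vector defined by $(\partial\Theta/\partial w_j)(0)$. Suppose that
\begin{equation}\label{eq:span}\tag{*}
\VV(Q_0)=\VV(U_0)+\sum_j S_0\theta_j .
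\end{equation}
Then there are $w\in(IS)^l$, a line bundle $\LL$ on $C$, and sections
$\sigma=(\sigma_0,\dots,\sigma_M)$ of $\LL$ satisfying the equations of $X$, such that
\begin{enumerate}
\item $\sigma=\Theta(w)$ in some trivialization of $\LL$ over $S$;
\item $\sigma$ has no zeros on $U$, and $[\sigma]=\psi_0$ on $U_0$.
\end{enumerate}
\end{lem}
\begin{proof}
We construct compatible morphisms $\psi_n\colon U_n\to X$ and vectors
$w^{(n)}\in(IS)^l$, starting from $w^{(0)}=0$, such that
$w^{(n+1)}\equiv w^{(n)}$ modulo $I^{n+1}$ and $\psi_n=[\Theta(w^{(n)})]$ over $Q_n$.

Suppose this is done for $n$. Since $X$ is smooth and $U$ is affine, $\psi_n$ lifts to
a morphism $\psi'\colon U_{n+1}\to X$. Over $Q_{n+1}$ the difference between $\psi'$ and
$[\Theta(w^{(n)})]$ is an element of $\VV(Q_0)\otimes_{Q_0}I^{n+1}Q/I^{n+2}Q$.
By \eqref{eq:span} it has the form
$$
\sum_i a_i\Bigl(\xi_i+\sum_j s_{ij}\theta_j\Bigr),\qquad
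a_i\in I^{n+1},\quad \xi_i\in\VV(U_0),\quad s_{ij}\in S.
$$
Put $\psi_{n+1}=\psi'-\sum_i a_i\xi_i$ and
$w^{(n+1)}_j=w^{(n)}_j+\sum_i a_is_{ij}$. Taylor's formula gives the required equality
over $Q_{n+1}$.

Let $w=\lim w^{(n)}$. The morphism $\Spec S_n\to C_n$ is flat and is an isomorphism over
$D\cap C_n$. Hence modules on $U_n$ and on $S_n$ can be glued along $Q_n$, see
\cite{MB}. Glue $\psi_n^*\OO(1)$ to $S_n$ by the isomorphism over $Q_n$ that takes the
coordinate sections to the entries of $\Theta(w)$. This gives compatible line bundles on
the $C_n$, each with $M+1$ sections satisfying the equations of $X$. By Grothendieck's
existence theorem \cite[III, 5.1.4]{EGA} they come from a pair $(\LL,\sigma)$ on $C$.
Property (1) holds because $S$ is $I$-adically complete.

By construction $\sigma$ has no zeros on $U_0$ and defines $\psi_0$ there. A zero of
$\sigma$ in $U$ would therefore specialize to a closed point of $D$, and so would lie in
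the image of $\Spec Q$. This is impossible, since $\Theta(w)$ is unimodular over $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We may assume $b\ne0$. Put $B=A[[t]]$ and $\eta=\mm B$. A bar denotes reduction modulo
$\mm$.

\emph{Step 1. A family of solutions near $Y$.} This is the substitution used in
Tougeron's implicit function theorem. Away from its vertex, the affine cone over $X$ is
smooth over $A$ of relative dimension $r+1$. Apply the Jacobian criterion at the image of
$\eta$ under $Y$. After renumbering the coordinates we find
$f=(f_1,\dots,f_{M-r})$ with entries in $\mathfrak a$, a polynomial $g$ with
$g\,\mathfrak a\subset(f)$, and an index $i_0$, such that
$$
g(Y)\,Y_{i_0}\det J\notin\eta,\qquad\text{where }
J=\Bigl(\frac{\partial f_i}{\partial Z_j}(Y)\Bigr)_{j>r}.
$$
By the Weierstrass preparation theorem,
$$
t(t-b)\,g(Y)\,Y_{i_0}\det J=(\text{unit})\cdot\delta,
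$$
where $\delta\in A[t]$ is monic of degree $e\ge2$ and $\bar\delta=t^e$. Note that
$\delta(0)=\delta(b)=0$, and that $J^*=\delta J^{-1}$ has entries in $B$.

For variables $w=(w_0,\dots,w_r)$ and $v=(v_1,\dots,v_{M-r})$ we have
$$
f\bigl(Y+(\delta^3w,\delta^2v)\bigr)=\delta^2Jv+\delta^3J'w+\delta^4\rho(w,v).
$$
Here $J'$ is a matrix over $B$, and $\rho$ is a vector of polynomials over $B$ without
terms of degree less than $2$. Multiplying by $J^*$ we get $\delta^3E(w,v)$, where
$$
E(w,v)=v+J^*J'w+\delta J^*\rho(w,v).
$$
There is a unique vector $v(w)$ over $B[[w]]$ with $v(0)=0$ and $E(w,v(w))=0$. Put
$$
\Theta=Y+\bigl(\delta^3w,\ \delta^2v(w)\bigr).
$$
Since $B[[w]]$ is a domain, $f(\Theta)=0$. Since $\Theta\equiv Y$ modulo $\delta^2$, the
elements $g(\Theta)$ and $\Theta_{i_0}$ are unit multiples of $g(Y)$ and $Y_{i_0}$.
Hence $\Theta$ is a solution, and $\Theta_{i_0}$ divides $\delta$.

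\emph{Step 2. A rational curve in the closed fibre.} Write $\bar Y=t^\mu y$, where $y$ is
a unimodular solution over $k[[t]]$. Put $N=3e+1$. A non-empty smooth $k$-scheme has a
point over a finite separable extension. So Lemma~\ref{lem:jets} gives a finite
separable extension $L/k$ and a map $h\colon\PP^1_L\to X$ such that $h\equiv[y]$ modulo
$t^N$ and $\HH^1(\PP^1_L,h^*T(-N))=0$. With $\VV=h^*T$ and $s=1/t$, this vanishing means
\begin{equation}\label{eq:one}
\VV\bigl(L((t))\bigr)=\VV\bigl(L[s]\bigr)+t^N\VV\bigl(L[[t]]\bigr).
\end{equation}

Write $h=[y']$ over $L[[t]]$, with $y'\equiv y$ modulo $t^N$. Then
$$
Y':=t^\mu y'=\bar Y+(t^{3e}w^\circ,\ t^{2e}v^\circ),
$$
where $w^\circ$ and $v^\circ$ have entries in $tL[[t]]$. As $Y'$ is a solution,
$\bar E(w^\circ,v^\circ)=0$. The equation $\bar E(w^\circ,v)=0$ has at most one root
over $L[[t]]$, because $\bar\delta$ is divisible by $t$. Therefore
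$Y'=\bar\Theta(w^\circ)$.

Let $\theta_j\in\VV(L((t)))$ be defined by
$(\partial\bar\Theta/\partial w_j)(w^\circ)$. We claim that
\begin{equation}\label{eq:two}
t^N\VV\bigl(L[[t]]\bigr)\subset\sum_{j=0}^r tL[[t]]\,\theta_j .
\end{equation}
The chosen Jacobian minor is non-zero at $Y'$: it is congruent modulo $t^{2e}$ to
$\det\bar J$, which divides $t^e$. So a tangent vector to the cone at $Y'$ is determined
by its first $r+1$ coordinates. For $(\partial\bar\Theta/\partial w_j)(w^\circ)$ these
form $t^{3e}$ times the $j$-th basis vector. Any $\xi\in\VV(L[[t]])$ lifts to a tangent
vector $\zeta\in L[[t]]^{M+1}$ to the cone at $y'$, hence to the tangent vector
$t^\mu\zeta$ at $Y'$. Thus $t^{3e}\xi=\sum_{j=0}^r t^\mu\zeta_j\theta_j$, which proves
\eqref{eq:two}.

\emph{Step 3. A degeneration of the projective line.} The curve $h$ is defined only over
$L$. To remain over $F$ we use a curve whose closed fibre is $\PP^1_L$ with the origin
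pinched to a $k$-point. It is a comb with conjugate teeth, as in \cite{Ko99}, with the
handle contracted.

Let $d=[L:k]$. Choose a monic $P\in A[z]$ with $L=k[z]/(\bar P)$ and $P(0)\in A^\times$.
Put $\beta=bP(0)$, and embed $A[t]$ in $F(z)$ by $t=\beta/P(z)$. Consider
$$
\Lambda=A[t]\oplus\bigoplus_{i=1}^{d-1}A[t]\,z^it,\qquad
\Lambda'=\bigoplus_{i=0}^{d-1}A[s]\,z^i .
$$
Both are subrings of $F(z)$. For $\Lambda'$ this follows from $P(z)=\beta s$. For
$\Lambda$, write $z^{i+j}=pP+p'$ with $\deg p,\deg p'<d$, and note that
$z^it\cdot z^jt=\beta pt+p't^2$. Since $\Lambda[1/t]=\Lambda'[1/s]$, their spectra glue
to an integral scheme $C$ with function field $F(z)$, finite and flat over $\PP^1_A$. We
have
$$
\Lambda/\mm\Lambda=k+tL[t],\qquad\Lambda'/\mm\Lambda'=L[s].
$$
Let $D\subset C$ be the preimage of the divisor $\{\delta=0\}\subset\PP^1_A$. It is
finite over $A$, it has one closed point, and its complement is affine. In the notation
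of Lemma~\ref{lem:glue}, with $I=\mm$,
$$
S=\Lambda\otimes_{A[t]}B,\qquad S_0=k+tL[[t]],\qquad Q_0=L((t)),\qquad U_0=\Spec L[s].
$$

\emph{Step 4. Gluing.} Lift $w^\circ$ to a vector $\tilde w$ with entries in the maximal
ideal of $S$. Apply Lemma~\ref{lem:glue} to the family $\Theta(\tilde w+w)$ and to
$\psi_0=h|_{U_0}$. Condition \eqref{eq:span} follows from \eqref{eq:one} and
\eqref{eq:two}. We obtain sections $\sigma$ with $\sigma\equiv Y$ modulo $\delta S$.
The rational map $[\sigma]$ is a point of $X(F(z))$, that is, a morphism
$u\colon\PP^1_F\to X$.

Evaluation at $z=\infty$ and at $z=0$ defines two homomorphisms $\Lambda\to A$, which
send $t$ to $0$ and to $b$. They extend to $S$ and kill $\delta$. So they send $\sigma$
to the non-zero vectors $Y(0)$ and $Y(b)$. Hence $[\sigma]$ is defined at the centres on
$C$ of these two places, and
$$
u(\infty)=[Y(0)],\qquad u(0)=[Y(b)].\qedhere
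$$
\end{proof}

For varying families we also have to deform a map in the presence of obstructions.
Following the idea of Graber, Harris and Starr \cite{GHS}, which is used in \cite{Ko04}
too, we kill them by attaching free rational curves.

\begin{thm}\label{thm:extend}
Let $C$ be an integral projective $A$-scheme. Suppose that the reduced irreducible
components of its closed fibre are projective lines over finite extensions of $k$. Let
$I\subset\mm$ be an ideal, $C_0=C\otimes_AA/I$, and $\varphi\colon C_0\to X$ be an
$A$-morphism. Let $\Sigma$ be a finite set of closed points of $C$. Then there are a
closed subscheme $D\subset C$, finite over $A$ and disjoint from $\Sigma$, and an
$A$-morphism $\psi\colon C\setminus D\to X$ equal to $\varphi$ on $C_0\setminus D$.
\end{thm}
\begin{proof}
Put $\VV=\varphi^*T$. Let $q$ be a closed point of $C$. A vector of
$\VV\otimes\kappa(q)$ is a $\kappa(q)$-point of $J_2$; call it \emph{admissible} if it
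lifts to $H_2(\kappa(q))$. Call $q$ \emph{good} if $q\notin\Sigma$ and
$\VV\otimes\kappa(q)$ has a basis of admissible vectors.

\emph{Claim.} Every component of the closed fibre contains infinitely many good points.

Take an open subset $\Spec\kappa[u]$ of the component and a basis of $\VV$ over it. By
Lemma~\ref{lem:jets}, the scheme of liftings of this basis to $H_2$ is smooth and
surjective over $\kappa[u]$. Its generic fibre has a point over some field
$\kappa(u)[v]/(G)$, where $G(v)$ is monic with coefficients in $\kappa[u]$. This point
spreads out. So, with finitely many exceptions, a prime of $\kappa[u]$ is good as soon as
$G$ has a root modulo it. There are infinitely many such primes, by Schur's classical
argument. This is clear if $G(0)=0$. Otherwise, for any non-constant $\Pi\in\kappa[u]$
and large $j$, the polynomial $G(G(0)\Pi^j)/G(0)$ is non-constant and prime to $\Pi$.
This establishes the Claim.

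For a good point $q$ choose $\gamma_q$ in the maximal ideal of $\OO_{C,q}$, vanishing on
no component of the closed fibre through $q$. Since $A$ is henselian,
$\OO_{C,q}/\gamma_q$ is finite over $A$, see \cite[IV, 18.5.11]{EGA}. It defines a
Cartier divisor $D^q\subset C$ whose only closed point is $q$. Put
$S^q=\widehat\OO_{C,q}$ and $Q^q=S^q[1/\gamma_q]$. Put $H=\HH^1(C_0,\VV)$; this is a
finite $A$-module. There are boundary maps $\partial_q\colon\VV(Q^q_0)\to H$.

Consider any finite set of good points that meets every component. The corresponding
divisor $D=\sum D^q$ is ample \cite[III, 4.7.1]{EGA}, so $U=C\setminus D$ is affine. In
the notation of Lemma~\ref{lem:glue}, cohomology with supports in $D$ gives an exact
sequence
\begin{equation}\label{eq:three}
\VV(U_0)\oplus\VV(S_0)\to\VV(Q_0)\xrightarrow{\ \sum\partial_q\ }H\to0.
\end{equation}

Call $(q,\xi)$ an \emph{admissible pair} if $q$ is good and $\xi\in\VV(S^q_0)$ has an
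admissible value at $q$. Among the finite families of admissible pairs $(q,\xi_q)$ with
distinct points $q$, choose one for which the submodule
$H'=\sum\partial_q(Q^q_0\,\xi_q)$ is maximal. Then $H'=H$. Otherwise we apply
\eqref{eq:three} to a set of good points not used so far, which exists by the Claim.
Expanding in admissible bases, we find one more pair that enlarges $H'$.

Enlarge the family so that its points meet every component, and let $D$ be the
corresponding divisor. Choose $\nu$ with
$H=\sum\partial_q(S^q_0\,\gamma_q^{-\nu}\xi_q)$. By \eqref{eq:three},
\begin{equation}\label{eq:four}
\VV(Q_0)=\VV(U_0)+\VV(S_0)+\sum_qS^q_0\,\gamma_q^{-\nu}\xi_q .
\end{equation}

Fix a point $q$ of the family. Lift the $S^q_0$-point given by $\varphi$ to a point
$x\in X(S^q)$. Using \'etale coordinates, extend it to a point
$x(w)\in X(S^q[[w_1,\dots,w_r]])$ whose partial derivatives at $w=0$ form a basis of
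$x^*T$. Lift $\xi_q$ to a tangent vector at $x(w)$. By admissibility and
Lemma~\ref{lem:jets}, this vector is the jet of a morphism
$h\colon\PP^1_{S^q[[w]]}\to X$. Write $h(t)=[h_0(1,t):\dots:h_M(1,t)]$, where the $h_i$
are binary forms of the same degree without common zeros. With a new variable $\lambda$,
put
$$
\Theta^q=\bigl(h_0(\gamma_q^\nu,\lambda),\dots,h_M(\gamma_q^\nu,\lambda)\bigr).
$$
This is a solution over $S^q[[w,\lambda]]$, and the ideal of its entries contains a power
of $\gamma_q$. After inverting $\gamma_q$ we have $[\Theta^q]=h(\lambda/\gamma_q^\nu)$.
So $[\Theta^q(0)]=x$, and over $Q_0^q$ the partial derivatives at $0$ give a basis of
$\VV(S_0^q)$ together with $\gamma_q^{-\nu}\xi_q$.

Together the $\Theta^q$ form a solution over $S[[w,\lambda]]$, and \eqref{eq:four} is
condition \eqref{eq:span} for it. Lemma~\ref{lem:glue} gives $\psi=[\sigma]$.
\end{proof}

\section{Proof of the Main Theorem}

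Let $R$ be a regular local ring with maximal ideal $\mm$, residue field $k$ and fraction
field $K$. Let $X$ be a smooth projective $R$-scheme with separably rationally connected
closed fibre.

\begin{lem}\label{lem:spec}
If two points of $X(R)$ are R-equivalent over $K$, then their reductions are
R-equivalent over $k$.
\end{lem}
\begin{proof}
For a proper scheme over a discrete valuation ring this is the usual specialization of
R-equivalence, see \cite{Ko04}. In general, take $\pi\in\mm\setminus\mm^2$, apply that
case to $R_{(\pi)}$, and continue by induction with $R/\pi$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $R$ be complete. If the reductions of $x,x'\in X(R)$ are R-equivalent over $k$, then
$x\sim x'$ over $K$.
\end{lem}
\begin{proof}
Suppose first that the reductions are equal. The completed local ring of $X$ at this
$k$-point is a power series ring over $R$. So $x$ and $x'$ are given by vectors with
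entries in $\mm$. Changing one entry at a time, we may assume that they differ in a
single entry, by $b\in\mm$. Adding $t$ to that entry of $x$ gives a point of $X(R[[t]])$
with values $x$ and $x'$ at $t=0$ and $t=b$. It is represented by a unimodular solution,
and Theorem~\ref{thm:rigid} applies.

It remains to treat the case where the reductions are $c(0)$ and $c(\infty)$ for a
morphism $c\colon\PP^1_k\to X$. Apply Theorem~\ref{thm:extend} to $c$, with $C=\PP^1_R$,
$I=\mm$ and $\Sigma=\{0,\infty\}$. The resulting map $\psi$ is defined along the sections
$0$ and $\infty$. By the first case, $x\sim\psi(0)\sim\psi(\infty)\sim x'$.
\end{proof}

\begin{lem}\label{lem:const}
Let $R=O[[x_1,\dots,x_n]]$, where $O$ is a field or a complete discrete valuation ring,
and let $X$ be defined over $O$. Then every $\varphi\in X(K)$ is R-equivalent to a point
of $X(O)$.
\end{lem}
\begin{proof}
We use induction on $n$. For $n=0$ the assertion follows from properness. Let $n\ge1$,
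and embed $X$ in a projective space over $O$. Since $R$ is factorial, $\varphi=[Y]$ for
a solution $Y$ over $R$ whose entries have no common factor. In particular, the image
$\bar Y$ of $Y$ over $k[[x_1,\dots,x_n]]$ is non-zero. After a change of variables
$x_i\mapsto x_i+x_n^{e_i}$ for $i<n$, we have $\bar Y(0,\dots,0,x_n)\ne0$, see
\cite[VII, \S3, no.~7]{Bou}.

The equations of $X$ have coefficients in $O$. Hence $Y(x_1,\dots,x_{n-1},t)$ is a
solution over $R[[t]]$, and it is non-zero modulo $\mm$. Its value at $t=x_n$ is $Y$.
Its value at $t=0$ is non-zero, because $x_n$ does not divide all entries of $Y$. By
Theorem~\ref{thm:rigid},
$$
\varphi\sim[Y(x_1,\dots,x_{n-1},0)].
$$
The right hand side is a point over the fraction field of $O[[x_1,\dots,x_{n-1}]]$, and
the induction hypothesis applies to it.
\end{proof}

In case (b) no such translation of a variable is available. We move the centres of a
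resolution of $\varphi$ instead.

\begin{lem}\label{lem:two}
Let $R$ be complete of dimension $2$. Then every $\varphi\in X(K)$ is R-equivalent to a
point of $X(R)$.
\end{lem}
\begin{proof}
By \cite[Theorem~26.1]{Lip} there is a sequence
$$
W=W^m\to\dots\to W^1\to W^0=\Spec R
$$
of blow-ups of closed points $p_i\in W^i$ such that $\varphi$ extends to a morphism
$W\to X$. We may assume $m\ge1$.

Write $\mm=(x,y)$. Put $A=R[[t]]$ and $\eta=\mm A$, and let $\Gamma\cong\Spec R$ be the
divisor $\{t=x\}$ in $\Spec A$. Starting from $\WW^0=\Spec A$, we construct regular
integral schemes $\WW^i$, projective and birational over $A$, such that
\begin{enumerate}
\item the divisor $\{t=0\}$ in $\WW^i$ is $W^i$;
\item $\WW^i\to\Spec A$ is an isomorphism over a neighbourhood of $\eta$;
\item the inclusion of $\Gamma$ lifts to $\WW^i$.
\end{enumerate}
We regard $\eta$ as a point, and $\Gamma$ as a closed subscheme, of $\WW^i$.

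Suppose that $\WW^i$ is constructed. Its local ring at $p_i$ has a regular system of
parameters of the form $(a,a',t)$. The quotient by $(a,a')$ is a discrete valuation ring
with uniformizer $t$. It is finite over $A$, because $A$ is henselian. So it defines a
regular closed curve $Z\subset\WW^i$ whose only closed point is $p_i$. We choose $a$ and
$a'$ as follows.

If $p_i\in\Gamma$, choose them so that $Z$ is the divisor $\{y=0\}$ in $\Gamma$. This is
possible since $t=x$ is a uniformizer of $R/y$. Here $\eta\notin Z$, as
$\eta\notin\Gamma$. If $p_i\notin\Gamma$, then $Z$ is disjoint from $\Gamma$ for every
choice. Replacing $a$ by $a+t$ if necessary, we achieve $\eta\notin Z$.

Let $\WW^{i+1}$ be the blow-up of $Z$. Property (1) holds because $(a,a',t)$ is a regular
sequence, and (2) holds because $\eta\notin Z$. Property (3) holds because
$Z\cap\Gamma$ is a Cartier divisor in $\Gamma$, possibly empty.

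Put $\WW=\WW^m$. Its closed fibre is that of $W$, so its reduced components are
projective lines over finite extensions of $k$. The closure of $\eta$ in $\WW$ is
$\Spec k[[t]]$. Let $\Sigma$ consist of the closed point of this closure and the closed
point of $\Gamma$. Apply Theorem~\ref{thm:extend} to $X_A$, with $C=\WW$ and $I=(t)$. We
get a morphism $\psi\colon\WW\setminus D\to X$ that agrees with $\varphi$ on
$W\setminus D$. It is defined at $\eta$ and along $\Gamma$. It is also defined at the
generic point of $W$, because $D$ is finite over $A$ and $W$ is not.

Write $\psi=[Y]$, where $Y$ is a solution over the factorial ring $R[[t]]$ whose entries
have no common factor. Then $Y(0)\ne0$ and $Y(x)\ne0$. Since $\psi$ is defined at $\eta$,
the vector $Y$ is a multiple of a unimodular vector over $A_\eta$. The multiplier divides
all entries of $Y$, so it is a unit. Thus $Y$ is non-zero modulo $\mm$.

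The morphism $\WW\to\Spec A$ is an isomorphism over the primes $(t)$ and $(t-x)$ of
height one. So $[Y(0)]=\varphi$, and $[Y(x)]$ is the generic value of the section
$\psi|_\Gamma\in X(R)$. These two points are R-equivalent by Theorem~\ref{thm:rigid},
applied over $R$ with $b=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\widehat K$ be the fraction field of $\widehat R$. Since $R$ is excellent and
henselian, it has the Artin approximation property \cite{Po}. Clearing denominators, we
see that a $K$-scheme of finite type with a $\widehat K$-point has a $K$-point. The
chains of rational curves of given length and degrees joining two $K$-points of $X$ form
such a scheme. Hence two $K$-points that are R-equivalent over $\widehat K$ are
R-equivalent over $K$. The assertion on points of $X(R)$ now follows from
Lemmas~\ref{lem:spec} and~\ref{lem:lift}.

Let $\varphi\in X(K)$. By Lemma~\ref{lem:const} in case (a), and by Lemma~\ref{lem:two}
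in case (b), it is R-equivalent over $\widehat K$ to a point $\hat x\in X(\widehat R)$.
By Hensel's lemma there is $x\in X(R)$ with the same reduction as $\hat x$. By
Lemma~\ref{lem:lift} we have $\varphi\sim x$ over $\widehat K$, and therefore over $K$.
\end{proof}

\begin{proof}[Proof of the Corollary]
For (1), take $R=k[[x_1,\dots,x_n]]$. For (2), take for $R$ the henselization of the
local ring of $V$ at the given point. Since $k$ is perfect, $\widehat R$ has a
coefficient field containing $k$, so we are in case (a). The section and the chain of
rational curves given by Theorem~\ref{thm:main} involve finitely many coefficients. So
they are defined over some Nisnevich neighbourhood $V'$ and over $k(V')$, respectively.
\end{proof}

\end{document}
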